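# Exact variational difference schemes and symmetries of second order ordinary differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A difference scheme for a second order ordinary differential equation may be required to keep all point symmetries, to follow together with its lattice from one discrete Lagrangian, and to reproduce the solutions exactly. We show that locally the three requirements are compatible if and only if the symmetry algebra preserves a foliation of the space of solutions. A first integral of the equation then serves as the discrete Lagrangian. Thus $y''=-y^{-3}$ has such a scheme and $y''=y^{-3}$ has none. For a non-linearizable equation, any symmetry subalgebra of dimension at most two can be made Lagrangian for an exact scheme, but a three-dimensional one cannot. Every equation with a three-dimensional symmetry algebra has invariant variational schemes of arbitrarily high order that are integrable by quadratures.

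## 1. Introduction

In [1] Dorodnitsyn, Kozlov and Winternitz applied a discrete Lagrangian formalism to three-point schemes for an ordinary differential equation (ODE)

$$y''=f(x,y,y').\tag{1.1}$$

The points $P_n=(x_n,y_n)$ are varied in both coordinates, so that one Lagrangian produces the difference equation and its lattice (see also [2–4]). Symmetries can then be retained even if they move the independent variable.

The background is Lie's classification [5, 6], whose discrete counterpart is [7]. We use the following facts about the algebra $\mathfrak g$ of point symmetries $X=\xi\partial_x+\eta\partial_y$ of (1.1).

- Its dimension is 0, 1, 2, 3 or 8. It is 8 precisely when (1.1) is linearizable, that is, point equivalent to $y''=0$.
- A two-dimensional subalgebra makes (1.1) integrable by quadratures.
- If the fields of such a subalgebra are linearly connected (proportional at each point), then (1.1) is linearizable. Otherwise the subalgebra takes one of the forms $\mathbf D_{2,1}$, $\mathbf D_{2,2}$ of Section 3.

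Two schemes with three Lagrangian symmetries were integrated in [1]. Schemes with two such symmetries were reduced to a three-point recursion for $x_n$, which in general remained unsolved. For $y''=F(y')$, Theorem 5.1 of [1] solves another scheme, assembled from three different Lagrangians. It requires a consistency condition that was verified for powers and exponentials and left open otherwise. All these solutions are accurate to second order.

Exact invariant schemes were later obtained for first order ODEs by Rodríguez and Winternitz [8]. Dorodnitsyn and Kaptsov [9] found them for particular second order ODEs, inside parametric families of invariant schemes. Bihlo, Jackaman and Valiquette [10] gave a general construction of invariant variational schemes, without requiring exactness. The classical action is an exact discrete Lagrangian on a prescribed lattice [11], but it becomes degenerate when the lattice is varied too.

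The purpose of this article is to decide, for every equation (1.1), whether a scheme can be exact, invariant and variational at once. We call $\mathfrak g$ *imprimitive* if it preserves a foliation by curves of the two-dimensional space of solutions, and *primitive* otherwise. Imprimitivity means that there is a first integral $A$, with $dA\neq0$, such that $\operatorname{pr}X(A)$ is a function of $A$ for every $X\in\mathfrak g$. The remaining terms are defined in Section 2.

**Theorem 1.1.** *Let $f$ be analytic. Near a generic line element the following statements hold.*

1. *Equation (1.1) has an exact variational scheme invariant under all of $\mathfrak g$ if and only if $\mathfrak g$ is imprimitive.*
2. *Let (1.1) be non-linearizable and let $\mathfrak h\subseteq\mathfrak g$ be a subalgebra. An exact variational scheme whose Lagrangian is divergence invariant under $\mathfrak h$ exists if and only if $\dim\mathfrak h\le2$.*
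3. *If $\dim\mathfrak g=3$, then for every $r\geq 1$ there is a $\mathfrak g$-invariant variational scheme of order $r$ that is integrable by quadratures.*

Parts 1 and 2 are proved in Sections 3 and 4, and part 3 in Section 5.

## 2. General theory

### 2.1. Definitions and notations

A line element is a triple $(x,y,p)$, where $p$ stands for $y'$. We put $D=\partial_x+p\,\partial_y+f\,\partial_p$. We work near a line element $e_0=(P_0,p_0)$ taken from an open dense set, on which in particular the dimension of the local symmetry algebra is locally constant. Neighborhoods are shrunk when necessary.

A *chord* is a pair of points $P=(x,y)$, $P_+=(x_+,y_+)$, with $h=x_+-x>0$, joined by a short arc of a solution whose line elements are near $e_0$. Both $(x,y,x_+,y_+)$ and $(x,y,p,h)$ are coordinates on the space of chords, where $p$ is the slope of the arc at $P$.

A *scheme* is a map

$$T:(P_-,P)\mapsto(P,P_+)$$

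that is defined for all sufficiently short chords and has (1.1) as its continuous limit in the following sense. Let $h_-=x-x_-$ and $h_+=x_+-x$, and let $p_{\rm in}$, $p_{\rm out}$ be the slopes of the two arcs at $P$. We require $h_+$ and $p_{\rm out}$ to be smooth functions of $(x,y,p_{\rm in},h_-)$ up to $h_-=0$, with

$$h_+=h_-+O(h_-^2),\qquad p_{\rm out}=p_{\rm in}+O(h_-^{\,r+1}),\qquad r\ge1.\tag{2.1}$$

Since $\ln(h_+/h_-)=O(h_-)$, all steps within a fixed short interval are comparable with the first step $h$. The nodes therefore become dense as $h\to0$, and they stay within $O(h^r)$ of a solution of (1.1). We say that the scheme has *order* $r$.

The scheme is *exact* if $p_{\rm out}=p_{\rm in}$, so that all nodes lie on one solution. It is *invariant* under $X$ if $T$ commutes with the flow of $X$ on chords.

### 2.2. Lagrangian formalism

Let $\Lambda(P,P_+)$ be a smooth function of a chord. In the notation of [1], $\Lambda=h_+\mathcal L$. Put

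$$\theta^-=-\Lambda_x\,dx-\Lambda_y\,dy,\qquad \theta^+=\Lambda_{x_+}dx_++\Lambda_{y_+}dy_+,\qquad \omega=d\theta^-=d\theta^+ .$$

The two quasiextremal equations of [1] express the equality of two covectors at $P$:

$$\theta^+(P_-,P)=\theta^-(P,P_+).\tag{2.2}$$

We call $\Lambda$ *nondegenerate* if $\det(\partial^2\Lambda/\partial P\,\partial P_+)\ne0$, or equivalently if $\omega$ is symplectic. Then (2.2) locally determines $P_+$. A scheme is *variational* if it satisfies (2.2) for some nondegenerate $\Lambda$. Nothing is assumed about the behavior of $\Lambda$ as $h\to0$.

For a variational scheme $T^*\theta^-=\theta^+$, so $T^*\omega=\omega$. Also, $\omega$ vanishes on the surfaces $P=\text{const}$. These facts are standard [11] and underlie the discrete inverse problem [12]. If the node $P_n$ is regarded as a function of the initial chord, they give

$$\omega(u,u')=0\qquad\text{whenever}\qquad dP_n(u)=dP_n(u')=0.\tag{2.3}$$

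We say that $\Lambda$ is *divergence invariant* under $X$, or that $X$ is a *Lagrangian symmetry*, if $\operatorname{pr}X(\Lambda)=V_X(P_+)-V_X(P)$ for some function $V_X(x,y)$. In that case

$$J_X=\theta^-(X)-V_X(P)=\theta^+(X)-V_X(P_+)\tag{2.4}$$

is conserved by (2.2). This is the discrete Noether theorem [1, Theorem 2.1]. The Lie derivative of $\theta^-$ along $X$ is $dV_X(P)$, so Cartan's formula gives

$$dJ_X=-\omega(X,\cdot\,).\tag{2.5}$$

Finally, let $L(x,y,p)$ be a Lagrangian of (1.1) with $L_{pp}\neq0$. Its Poincaré–Cartan form satisfies

$$\theta_L=L\,dx+L_p(dy-p\,dx),\qquad d\theta_L=L_{pp}\,(dp-f\,dx)\wedge(dy-p\,dx).\tag{2.6}$$

Let $S(P,P_+)=\int L\,dx$ be the action along the solution arc. For $\Lambda=S$, the forms $\theta^-$ and $\theta^+$ are the values of $\theta_L$ at the two ends of the arc. Hence $\omega$ has rank two, and (2.2) leaves the lattice undetermined. We now give two ways of removing this degeneracy.

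### 2.3. First integrals as discrete Lagrangians

Let $A(x,y,p)$ be a first integral of (1.1) with $A_p\ne0$, and let $B$ be an independent one. Write the general solution as $y=U(x,A,B)$. The Wronskian $R=U_AU_{Bx}-U_BU_{Ax}$ does not vanish, and $A_p=-U_B/R$. Hence $U_B\neq0$, and we may put

$$m(x,A,B)=\frac{U_A}{U_B},\qquad m_x=-\frac{R}{U_B^2}\ne0.$$

Let $A(P,P_+)$ denote the value of $A$ on the solution joining $P$ to $P_+$.

**Theorem 2.1.** *The Lagrangian $\Lambda=A(P,P_+)$ is nondegenerate. Its quasiextremal equations form an exact scheme with the general solution*

$$y_n=U(x_n,A,B),\qquad m(x_n,A,B)=\alpha+\beta n,\tag{2.7}$$

*where $A,B,\alpha,\beta$ are constants. The scheme is invariant under every symmetry $X$ for which $\operatorname{pr}X(A)$ is a function of $A$.*

*Proof.* Differentiating $y=U(x,A,B)$ at both ends of a chord gives

$$\nu:=\frac{dy-p\,dx}{U_B}=m\,dA+dB,\qquad \nu_+=m_+\,dA+dB .$$

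Here $\nu$ is a covector at $P$, and $\nu_+$ is the analogous covector at $P_+$. With $\mu=m_+-m\neq 0$ we obtain $dA=(\nu_+-\nu)/\mu$. Consequently

$$\theta^-=\frac{\nu}{\mu},\qquad\theta^+=\frac{\nu_+}{\mu},\qquad \omega=d\Big(\frac m\mu\Big)\wedge dA+d\Big(\frac1\mu\Big)\wedge dB.\tag{2.8}$$

Since $m_x\ne0$, the functions $A,B,m/\mu,1/\mu$ are coordinates on the space of chords. Thus $\omega$ is symplectic.

The two sides of (2.2) are nonzero multiples of $dy-p_{\rm in}dx$ and $dy-p_{\rm out}dx$. Their equality forces $p_{\rm in}=p_{\rm out}$, so both arcs belong to one solution. What remains of (2.2) is

$$m_+-2m+m_-=0 .$$

This proves (2.7), and (2.1) follows from $m_x\neq0$.

The flow of $X$ replaces $A$ by a function $\Psi(A)$ with $\Psi'\ne0$. It therefore relates the scheme of $A$ to the scheme of $\Psi(A)$. Passing from $A$ to $\Psi(A)$ divides $m$ by $\Psi'(A)$, which is constant on each solution. The two schemes coincide. $\square$

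The same scheme also comes from $\Lambda=S+\kappa A$, for any Lagrangian $L$ of (1.1) and any constant $\kappa\ne0$. Indeed, the terms coming from $S$ cancel in (2.2) along a solution. They add to $\omega$ a multiple of $dA\wedge dB$, which by (2.8) does not change $\omega\wedge\omega$. The density $\Lambda/h$ tends to $L$ when $h\to0$ and $\kappa/h\to0$.

### 2.4. Discrete Lagrangians from a perturbed action

The second construction keeps Lagrangian symmetries. It is a Lagrangian relative of the time transformation used in variable step symplectic integration [13].

Choose a function $w(x,y,p)>0$ and an integer $r\ge1$. For a chord and a small $\varepsilon$, let $\gamma$ be the short extremal of $L+\varepsilon w$ joining its ends, and let $S_\varepsilon$ be the action along $\gamma$. Then

$$\tau:=\int_\gamma w\,dx=\frac{\partial S_\varepsilon}{\partial\varepsilon}$$

equals $h$ times a smooth positive function of $(x,y,p,h,\varepsilon)$. By the implicit function theorem, the equation $\varepsilon=\tau^r$ has a unique small solution $\varepsilon=O(h^r)$, smooth up to $h=0$. With this $\varepsilon$ we define

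$$\Lambda=S_\varepsilon-\frac r{r+1}\,\varepsilon^{(r+1)/r}=\int_\gamma L\,dx+\frac1{r+1}\Big(\int_\gamma w\,dx\Big)^{r+1}.\tag{2.9}$$

**Theorem 2.2.** *The Lagrangian (2.9) is nondegenerate and defines a scheme of order $r$. Its solutions are the sequences of points lying on one extremal of $L+\tau^rw$ and spaced by*

$$\int_{x_n}^{x_{n+1}}w\,dx=\tau,\tag{2.10}$$

*where $\tau$ is an arbitrary small positive constant. If $w=D(u)$ for a function $u(x,y)$, the scheme is exact. If*

$$\operatorname{pr}X(L)+LD(\xi)=\chi L+D(V),\qquad \operatorname{pr}X(w)+wD(\xi)=\frac{\chi}{r+1}\,w\tag{2.11}$$

*for a constant $\chi$ and a function $V(x,y)$, the scheme is invariant under $X$. For $\chi=0$ the symmetry $X$ is Lagrangian.*

*Proof.* The middle expression in (2.9) is stationary in $\varepsilon$. Hence $\theta^-$ and $\theta^+$ are the values of $\theta_{L+\varepsilon w}$ at the ends of $\gamma$.

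Fix $P$, and let $q$ be the slope of $\gamma$ there. At $\varepsilon=0$ the map $(q,\varepsilon)\mapsto\theta_{L+\varepsilon w}(P,q)$ has the partial derivatives

$$L_{pp}(dy-q\,dx),\qquad w\,dx+w_p(dy-q\,dx).$$

They are independent, so the map is a diffeomorphism near $(p_0,0)$. For $h>0$ the map $P_+\mapsto(q,\varepsilon)$ also has a smooth inverse: follow the extremal until $\int w\,dx=\varepsilon^{1/r}$. Thus $\Lambda$ is nondegenerate. Moreover, (2.2) says precisely that the two arcs $\gamma$ have the same $\varepsilon$ and the same slope at $P$. This gives the stated general solution.

The map so defined is smooth up to $\tau=0$, and $h_\pm=\tau/w+O(\tau^2)$. The end slopes of $\gamma$ differ from those of the solution arc of (1.1) by smooth functions that vanish for $\varepsilon=0$ and for $h=0$. The differences are therefore $O(\varepsilon h)=O(h^{r+1})$, which proves (2.1). If $w=D(u)$, the extremals do not depend on $\varepsilon$, so the scheme is exact.

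Finally, $\gamma$ is a critical curve, with fixed ends, of the functional on the right of (2.9). We may therefore compute $\operatorname{pr}X(\Lambda)$ by moving $\gamma$ with the flow of $X$. By (2.11),

$$\operatorname{pr}X(\Lambda)=\chi\Lambda+V(P_+)-V(P).$$

Neither a constant factor nor a total difference changes (2.2). $\square$

## 3. Equations invariant under one- and two-dimensional groups

An algebra of dimension one or two has a one-dimensional ideal. A nonzero point symmetry moves a generic solution, so the orbits of this ideal form an invariant foliation of the space of solutions. Hence $\mathfrak g$ is imprimitive whenever $\dim\mathfrak g\le2$.

If no symmetry is to be kept, Theorem 2.1 already provides an exact variational scheme. We now let (1.1) be non-linearizable and go through the normal forms of subalgebras of dimension one and two, labeled as in [1]. In each case we apply Theorem 2.2 with $r=1$ and $w=D(u)$, so that

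$$\Lambda=S+\tfrac12(u_+-u)^2.\tag{3.1}$$

The density $\Lambda/h$ tends to $L$ as $h\to0$.

### 3.1. One-dimensional symmetry group

$\mathbf D_{1,1}$. Here $X_1=\partial_y$ and $y''=F(x,y')$. Take a first integral $K(x,p)$ of $p'=F(x,p)$ with $K_p\neq0$, and put $L=\int K\,dp$ and $u=x$. Conditions (2.11) hold with $\chi=0$. The scheme is exact and its lattice is uniform.

### 3.2. Two-dimensional symmetry groups

For a function $G(p)$ with $G''\ne0$, write

$$H=(G')^{-1},\qquad W(z)=zH(z)-G(H(z)).$$

In both cases below $F\neq0$ at a generic line element.

$\mathbf D_{2,1}$. Here $X_1=\partial_x$, $X_2=\partial_y$ and $y''=F(y')$. As in [1], take $L=y+G(y')$ with $G''=1/F$. With $u=x$, both fields satisfy (2.11) with $\chi=0$. The general solution of the scheme is

$$x_n=x_0+nh,\qquad y_n=A+W(x_n+B).\tag{3.2}$$

$\mathbf D_{2,2}$. Here $X_1=\partial_y$, $X_2=x\partial_x+y\partial_y$ and $y''=F(y')/x$, with $x>0$. As in [1], take $L=G(y')/x$ with $G'/G''=F$. With $u=\ln x$, both fields again satisfy (2.11) with $\chi=0$. The general solution is

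$$x_n=x_0q^n,\qquad y_n=A+\frac{W(Bx_n)}{B}.\tag{3.3}$$

Each solution contains four constants. We have proved the following.

**Theorem 3.1.** *Let $\mathfrak h$ be an algebra of symmetries of a non-linearizable equation (1.1), with $\dim\mathfrak h\le2$. Then there is an exact $\mathfrak h$-invariant variational scheme for which all elements of $\mathfrak h$ are Lagrangian symmetries. For $\dim\mathfrak h=2$ its general solution is (3.2) or (3.3), for every $F$.*

**Example 3.1.** The equations $y''=(y')^{(k-2)/(k-1)}$ and $y''=e^{-y'}$ have the third symmetries $x\partial_x+ky\partial_y$ and $x\partial_x+(x+y)\partial_y$, respectively. These fields map solutions to solutions and uniform lattices to uniform lattices. Hence the single Lagrangian (3.1) gives an exact scheme invariant under all three symmetries.

### 3.3. The consistency condition for perturbed Lagrangians

Theorem 5.1 of [1] cannot reach the generality of (3.2). It assumes that

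$$\alpha_1=\frac{1+\varepsilon}{1+\varepsilon/2}\;z_n\,\frac{H(z_{n+1})-H(z_n)}{G(H(z_{n+1}))-G(H(z_n))},\qquad z_{n+1}=(1+\varepsilon)z_n,$$

does not depend on $n$. Since $dG(H(z))=zH'(z)\,dz$, the reciprocal of the last fraction is the mean of $z$ over $[z_n,z_{n+1}]$ with weight $H'$. By Taylor's formula this mean is

$$z_n\Big(1+\frac\varepsilon2+\frac{\varepsilon^2}{12}Q(z_n)+O(\varepsilon^3)\Big),\qquad Q=\frac{zH''}{H'} .$$

Therefore

$$\alpha_1=1-\frac{\varepsilon^2}{12}\big(3+Q(z_n)\big)+O(\varepsilon^3).$$

If the condition holds on an interval of $z$ for arbitrarily small $\varepsilon$, then $Q$ is constant there, so $H'$ is a multiple of a power of $|z|$. Since $F(H(z))=H'(z)$, it follows that $F=C|y'-c|^{k}$ or $F=Ce^{ky'}$. The condition left open in [1] thus fails for every other $F$.

## 4. Equations invariant under three- and eight-dimensional groups

Suppose first that $\dim\mathfrak g=8$. The projective algebra acts primitively on the space of straight lines. Given three distinct collinear points, it contains a field that vanishes at $P_-$ and $P$ but not at $P_+$. Hence no exact scheme is invariant under $\mathfrak g$, in agreement with Theorem 1.1.

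In the rest of this section $\dim\mathfrak g=3$, and $\mathcal G$ denotes the local symmetry group.

### 4.1. The action on line elements

**Lemma 4.1.** *(a) The prolongations of a basis of $\mathfrak g$ are linearly independent at a generic line element $e_0$.*

*(b) Let $Z,Y\in\mathfrak g$ have prolongations equal to $D$ and $\partial_p$ at $e_0$. Then $Z,Y,[Z,Y]$ form a basis of $\mathfrak g$. The elements $Y(t)=\operatorname{Ad}(\exp tZ)\,Y$ span $\mathfrak g$ as $t$ runs through any interval.*

*Proof.* (a) If the generic orbits in the plane were curves, the stabilizer of a point would be a two-dimensional algebra of linearly connected fields, and (1.1) would be linearizable. So $\mathfrak g$ is transitive near $P_0$, and the stabilizer of $P_0$ is spanned by one field $Y$.

Suppose that the linear part of $Y$ at $P_0$ is scalar, so that $\operatorname{ad}Y$ acts on $\mathfrak g/\mathbb RY$ as a number $c$. If $c=0$, then $\mathbb RY$ is an ideal and $Y$ vanishes on the whole open orbit, which is impossible.

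If $c\ne0$, the $c$-eigenspace of $\operatorname{ad}Y$ is a plane complementary to $\mathbb RY$. It is abelian because $2c$ is not an eigenvalue. In suitable coordinates $\mathfrak g$ is then spanned by $\partial_x$, $\partial_y$, $x\partial_x+y\partial_y$, and the only invariant equation is $y''=0$.

Thus the linear part is not scalar. It fixes at most two directions at $P_0$, and (a) holds for all the others.

(b) By (a), the map $g\mapsto ge_0$ identifies $\mathcal G$ with a neighborhood of $e_0$, and the symmetries become left translations. The left-invariant fields defined by $Z$ and $Y$ are nonvanishing multiples of $D$ and $\partial_p$. Since $D,\partial_p,[D,\partial_p]$ are independent, so are $Z$, $Y$ and $Y_1=[Z,Y]$.

The span of the $Y(t)$ is the smallest $\operatorname{ad}Z$-invariant subspace containing $Y$. Suppose that it is the plane $\Pi=\langle Y,Y_1\rangle$.

If $[Y,Y_1]\in\Pi$, then $\Pi$ is an ideal. Its fields span one direction at $P_0$, and hence at every nearby point. They are linearly connected, so (1.1) is linearizable.

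If $[Y,Y_1]\notin\Pi$, consider the map $gP_0\mapsto\mathbb R\operatorname{Ad}(g)Y$ into the projective plane of $\mathfrak g$. It is a local diffeomorphism, because $[Z,Y]$ and $[Y_1,Y]$ are independent modulo $Y$. It sends the solution $g\exp(tZ)P_0$ into the projective line defined by $\operatorname{Ad}(g)\Pi$. All solutions become straight lines, so (1.1) is again linearizable.

Both cases contradict $\dim\mathfrak g=3$. $\square$

Note that $\exp(tZ)P_0$ traces the solution through $e_0$, and that the field $Y(t)$ vanishes at the point $\exp(tZ)P_0$.

The space of solutions is $\mathcal G/\exp(\mathbb RZ)$. Its invariant foliations correspond to the lines in $\mathfrak g/\mathbb RZ$ that are invariant under $\operatorname{ad}Z$. Hence $\mathfrak g$ is primitive precisely when $\operatorname{ad}Z$ has a pair of non-real eigenvalues $\lambda,\bar\lambda$.

### 4.2. Imprimitive algebras

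Let the invariant foliation be $A=\text{const}$. By Lemma 4.1(b), the class of $Y$ in $\mathfrak g/\mathbb RZ$ is not an eigenvector of $\operatorname{ad}Z$. Hence $Y$ is transverse to the foliation, which means that $A_p\ne0$. Theorem 2.1 now gives an exact variational scheme invariant under all of $\mathfrak g$.

**Example 4.1.** The equations $y''=\pm y^{-3}$ have the symmetry algebra

$$X_1=\partial_x,\qquad X_2=2x\partial_x+y\partial_y,\qquad X_3=x^2\partial_x+xy\partial_y.\tag{4.1}$$

For the minus sign, the general solution and a first integral are

$$y^2=B(x-A)^2+2(x-A),\qquad A=x-\frac{y^2}{1+yy'} .$$

The three prolonged fields map $A$ to $1$, $2A$ and $A^2$, so the algebra is imprimitive.

Eliminating $B$ between the two ends of a chord shows that $\rho=(x_+-A)/(x-A)$ satisfies $y^2\rho^2-2h\rho-y_+^2=0$. The Lagrangian of Theorem 2.1 is therefore

$$\Lambda=x-\frac{h\,y^2}{h-y^2+\sqrt{h^2+y^2y_+^2}}.$$

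Here $B^2-2m=\big(B+2/(x-A)\big)^2$. After renaming $\alpha$ and $\beta$, the general solution (2.7) becomes

$$x_n=A+\frac{2}{\sqrt{\alpha+\beta n}-B},\qquad y_n^2=(x_n-A)^2\sqrt{\alpha+\beta n}.$$

### 4.3. Primitive algebras

We use the coordinates $(g,s)$, $s>0$, for the chord $\big(gP_0,\,g\exp(sZ)P_0\big)$. The tangent space at $(1,s)$ is $\mathfrak g\oplus\mathbb R\partial_s$.

**Theorem 4.2.** *If $\dim\mathfrak g=3$ and $\mathfrak g$ is primitive, then no exact $\mathfrak g$-invariant scheme is variational. This holds whether or not the Lagrangian has any symmetry.*

*Proof.* By exactness, invariance and (2.1), the scheme has the form

$$T(g,s)=\big(g\exp(sZ),\varphi(s)\big),\qquad \varphi(s)=s+cs^2+O(s^3),$$

where $\varphi$ is smooth up to $s=0$ and $c$ is real. Put $s_0=s$, $s_{k+1}=\varphi(s_k)$ and $t_n=s_0+\dots+s_{n-1}$. The nodes are $P_n=g\exp(t_nZ)P_0$. We fix a small $t_*>0$, independent of $s$, and consider the nodes with $t_n\le t_*$. A prime will denote $d/ds$.

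Suppose that the scheme is variational. At the chord $(1,s)$, the vectors $Y(t_n)$ and $\partial_s-t_n'Z$ lie in the kernel of $dP_n$. By (2.3),

$$\omega\big(Y(t_n),\partial_s\big)=t_n'\;\omega\big(Y(t_n),Z\big).\tag{4.2}$$

We first estimate $t_n'$. All $s_k$ are comparable with $s$, so $\sum s_k^2=O(s)$. Summing the relations

$$\ln\frac{s_{k+1}}{s_k}=cs_k+O(s_k^2),\qquad \ln\frac{s'_{k+1}}{s'_k}=2cs_k+O(s_k^2)$$

gives $s_k=se^{ct_k}(1+O(s))$ and $s_k'=e^{2ct_k}(1+O(s))$, uniformly in $k$. Hence

$$s\,t_n'=\sum_{k<n}s_ke^{ct_k}\big(1+O(s)\big)=E(t_n)+O(s),\qquad E(t)=\int_0^te^{cu}\,du.\tag{4.3}$$

Now consider the linear forms $a_s=\omega(\cdot\,,s\partial_s)$ and $b_s=\omega(\cdot\,,Z)$ on $\mathfrak g$. Nondegeneracy of $\omega$ gives $a_s\ne0$. Divide both forms by $\|a_s\|+\|b_s\|$, and let $s\to0$ along a sequence on which the quotients converge. The limit $(a,b)$ is nonzero, and $b(Z)=0$. The values $t_n$ become dense in $[0,t_*]$, so (4.2) and (4.3) give

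$$a(Y(t))=E(t)\,b(Y(t)),\qquad 0\le t\le t_*.\tag{4.4}$$

The eigenvalues of $\operatorname{ad}Z$ are $0,\lambda,\bar\lambda$, and $b$ vanishes on the eigenvector $Z$. Therefore

$$a(Y(t))=a_0+\operatorname{Re}(a_1e^{\lambda t}),\qquad b(Y(t))=\operatorname{Re}(b_1e^{\lambda t})$$

with constants $a_0,a_1,b_1$.

Suppose that $b_1\ne0$. For $c=0$ the right side of (4.4) contains $te^{\lambda t}$ with a nonzero coefficient, and the left side does not. For $c\neq0$ the same is true of $e^{(\lambda+c)t}$, because $\lambda+c$ differs from $0$, $\lambda$, $\bar\lambda$ and $\bar\lambda+c$. Both cases are impossible, so $b_1=0$.

Then $a$ and $b$ vanish on every $Y(t)$. Lemma 4.1(b) gives $a=b=0$, a contradiction. $\square$

This completes the proof of part 1 of Theorem 1.1.

**Example 4.2.** All solutions of $y''=y^{-3}$ with $y>0$ are equivalent under (4.1) to $y=\sqrt{1+x^2}$. This curve is preserved by $X_1+X_3$, whose adjoint eigenvalues are $0,\pm2i$. The algebra is primitive. Exact invariant schemes exist, for instance $\varphi(s)=s$, but none of them comes from a nondegenerate Lagrangian.

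The same conclusion holds for

$$y''=(1+y'^2)^{3/2}\exp(k\arctan y').$$

Its solutions are the translates of a logarithmic spiral or of a circle, and $Z$ generates a rotation combined with a dilation.

### 4.4. Three Lagrangian symmetries

In the examples of [1] the three discrete Noether integrals are functionally independent, although their continuous limits are not. The next theorem shows that three such integrals are never compatible with exactness. A different restriction on conservative symplectic schemes is due to Ge and Marsden [14].

**Theorem 4.3.** *If $\dim\mathfrak g=3$, no exact scheme has a nondegenerate Lagrangian that is divergence invariant under all of $\mathfrak g$.*

*Proof.* Suppose that such a scheme exists, and choose $V_X$ linear in $X$. Let $J(s)\in\mathfrak g^*$ be the value of the integrals (2.4) on the chord $(1,s)$.

The nodes generated by this chord are $P_n=\exp(t_nZ)P_0$, where the $t_n$ become dense in a fixed interval $[0,t_*]$ as $s\to0$. The field $Y(t_n)$ vanishes at $P_n$. Evaluating its integral on the chord $(P_n,P_{n+1})$, we find

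$$J(s)\big(Y(t_n)\big)=v(t_n),\qquad v(t):=-V_{Y(t)}\big(\exp(tZ)P_0\big).\tag{4.5}$$

The function $v$ is continuous and does not depend on $s$.

By Lemma 4.1(b) there are three values of $t$ in $[0,t_*]$ for which the $Y(t)$ form a basis. Applying (4.5) at nodes that tend to these values shows that $J(s)$ has a limit $J_0$ as $s\to0$. Density of the nodes then gives $J_0(Y(t))=v(t)$ on the whole interval.

So $J(s)-J_0$ vanishes on all the $Y(t_n)$, and for small $s$ these span $\mathfrak g$. Thus $J(s)=J_0$ for all small $s$. By (2.5), $\omega(X,\partial_s)=0$ for every $X\in\mathfrak g$. Hence $\partial_s$ lies in the kernel of $\omega$, a contradiction. $\square$

Together with Theorem 3.1, this proves part 2 of Theorem 1.1.

## 5. Integration of invariant schemes of arbitrary order

The obstructions in Theorems 4.2 and 4.3 do not appear at any finite order. Let $\dim\mathfrak g=3$, and identify line elements with elements of $\mathcal G$ as in Lemma 4.1. Put

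$$\Delta(g)=\det\operatorname{Ad}(g),\qquad\chi(X)=\operatorname{tr}\operatorname{ad}X.$$

We construct $L$ and $w$ satisfying (2.11), with $\chi=\chi(X)$, for every $X\in\mathfrak g$.

To find $L$ we use the classical correspondence between Jacobi multipliers and Lagrangians. Let $\Omega$ be the contraction of a right-invariant volume form with the left-invariant field defined by $Z$. This field generates right translations, so $\Omega$ is closed. Left translation by $g$ multiplies $\Omega$ by $\Delta(g)$. The kernel of $\Omega$ is spanned by $D$, so

$$\Omega=M\,(dp-f\,dx)\wedge(dy-p\,dx),\qquad M\neq0 .$$

Write $\Omega=d\theta$. After subtracting an exact form we may assume that $\theta=\theta_1dx+\theta_2dy$. Comparing the terms with $dp$ gives $\partial_p\theta_1=-pM$ and $\partial_p\theta_2=M$. Hence $\theta=\theta_L$ with $L=\theta_1+p\theta_2$ and $L_{pp}=M$. By (2.6), $L$ is a Lagrangian of (1.1).

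The Lie derivative of $\theta$ along $\operatorname{pr}X$ differs from $\chi(X)\theta$ by a closed form without a $dp$ term. Such a form is $dV(x,y)$. This is the first condition in (2.11).

To find $w$, take a left-invariant one-form $\zeta$ with $\zeta(Z)=1$ and $\zeta(Y)=0$. Modulo $dy-p\,dx$ it equals $w_0\,dx$, where $w_0=\zeta(D)>0$. The function

$$w=\Delta^{1/(r+1)}w_0$$

satisfies the second condition in (2.11).

Theorem 2.2 now gives a $\mathfrak g$-invariant variational scheme of order $r$. It remains to integrate it.

If $\chi\ne0$, the Euler–Lagrange equation of $L+\tau^rw$ admits the two-dimensional algebra $\ker\chi$, so it is integrable by quadratures. The lattice (2.10) requires one more quadrature.

If $\chi=0$, that equation admits all of $\mathfrak g$. Its direction field on $\mathcal G$ is therefore left-invariant. It is spanned by an element $K(\tau)\in\mathfrak g$ with $\zeta(K)=1$, which is read off from the equation at $e_0$. The general solution of the scheme is

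$$P_n=g\exp\big(n\tau K(\tau)\big)P_0 ,\tag{5.1}$$

and its four constants are $g\in\mathcal G$ and $\tau$. We have obtained the following statement, which contains part 3 of Theorem 1.1.

**Theorem 5.1.** *Let $\dim\mathfrak g=3$. For every integer $r\ge1$, equation (1.1) has a $\mathfrak g$-invariant variational scheme of order $r$ that is integrable by quadratures. If $\operatorname{tr}\operatorname{ad}X=0$ for all $X\in\mathfrak g$, then all three symmetries are Lagrangian and the general solution is (5.1).*

**Example 5.1.** For $y''=y^{-3}$ take $L=y'^2-y^{-2}$ and $w=y^{-2}$. All the fields (4.1) satisfy (2.11) with $\chi=0$. The extremals of $L+\tau^rw$ solve $y''=Cy^{-3}$ with $C=1-\tau^r$. The general solution of the scheme is

$$Ay_n^2=(Ax_n-B)^2+C,\qquad x_n=\frac BA+\frac{\sqrt C}{A}\tan\big(\sqrt C\,\tau n+\rho\big).$$

The solution found in [1] has the same form, with $C$ differing from $1$ at second order in the step. Here the difference has any prescribed order, and all three Noether integrals are kept. By Theorem 4.2 it cannot be removed altogether.

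## 6. Concluding remarks

The results can be arranged according to the symmetry algebra.

| Symmetry algebra | Exact invariant variational scheme | With all symmetries Lagrangian |
|---|---|---|
| dimension at most 2 | exists | exists |
| dimension 3, imprimitive | exists | does not exist |
| dimension 3, primitive | does not exist | does not exist |

For linearizable equations no exact scheme keeps all eight symmetries. In dimension three, invariant variational schemes of every finite order exist and are integrable by quadratures.

The criterion concerns the action of the symmetries on solutions. It cannot be read off from their action on the plane: the equations $y''=\pm y^{-3}$ share the vector fields (4.1) and fall into different rows of the table.

All statements are local. The nonexistence results concern three-point schemes with a continuous limit in the sense of (2.1), where the step is a constant of integration, as in [1]. The exact Lagrangians are built from the general solution of the ODE. They are therefore available by quadratures and inversions of functions whenever the equation admits a two-dimensional symmetry algebra.
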